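\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\trank}{\mathcal{T}_{\mathsf{rank}}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\tO}{\widetilde{O}}

\title{Weighted Matroid Intersection Under Rank Oracles\\ by Bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Consider two matroids on $n$ elements with integer weights of absolute value
  at most $W$, and let $r$ be the largest size of a common independent set.
  Tu [ISAAC'22] showed that a maximum-weight common independent set can be found
  deterministically with $\tO(nr^{3/4}\log W)$ rank queries.
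  We give a short proof of this theorem from textbook facts about a single
  matroid. The proof also improves the bound to $\tO(n\sqrt{r}\log W)$.
  The new ingredient is a bisection rule that runs Dijkstra's algorithm on the
  exchange graph while examining each vertex only $O(\log r)$ times.
\end{abstract}

\section{Introduction}

\paragraph{Matroid Intersection.}
The input to \emph{weighted matroid intersection} consists of matroids
$\M_1$ and $\M_2$ on a ground set $V$ and weights $w\colon V\to\mathbb{Z}$.
The task is to find a set of maximum weight that is independent in both
matroids. Weighted bipartite matching is the best-known special case.
We write $n=|V|$ and $W=\max_x|w(x)|$, and $r$ is the largest size of a common
independent set.

\paragraph{Oracle Model.}
We use the model of~\cite{tu}. Each matroid has a \emph{rank oracle}, which
receives a set as a linked list and returns its rank in $O(\trank)$ time, where
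$\trank\ge1$. Arithmetic on $O(\log(nW))$-bit numbers takes constant time.
The weaker \emph{independence oracle} only tells whether a set is independent.

\paragraph{Prior Work.}
Frank~\cite{frank} certified optimality by splitting the weights between the two
matroids. Fujishige and Zhang~\cite{fz} and Shigeno and Iwata~\cite{si} gave
scaling algorithms in which each scale runs an auction and then finishes with a
few shortest-path augmentations. Lee, Sidford, and Wong~\cite{lsw} reached
$\tO(nr\log W)$ rank queries by cutting planes. Chakrabarty, Lee, Sidford,
Singla, and Wong~\cite{clssw} and Nguyen~\cite{nguyen} showed how to find
exchanges by binary search, and the former solved the unweighted problem with
$\tO(n\sqrt r)$ rank queries.

Tu~\cite{tu} brought binary search into the scaling algorithms and obtained
running time $O(nr^{3/4}\log n\log(rW)\cdot\trank)$. The heart of that work is a
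shortest-path algorithm with $\tO(n\sqrt r)$ queries, which keeps two buffers of
recently visited vertices and flushes them periodically. Later work on the
weighted problem includes parallel algorithms~\cite{bt}, approximation by
auctions~\cite{hk,terao}, and a randomized exact algorithm with $\tO(nr\log W)$
independence queries~\cite{en}. We know of no other proof of Tu's theorem and no
earlier improvement of its bound.

\paragraph{Our Result.}
The following statement implies Tu's theorem for all $n$, $r$, and $W$, since
$\sqrt{\log r}=O(r^{1/4})$. Logarithms in running times are taken to be at
least $1$.

\begin{theorem}\label{thm:result}
  A deterministic algorithm finds a maximum-weight common independent set in
  $O(n\sqrt{r\log r}\,\log n\log(rW)\cdot\trank)$ time.
\end{theorem}

We keep the framework of~\cite{fz,si} and simplify the proof in~\cite{tu} in
three ways.
\begin{enumerate}
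  \item One rule replaces the buffers. An unvisited vertex remembers the
    midpoint between the radius of the search and its own tentative distance.
    It is ignored until the radius reaches the midpoint or the tentative
    distance falls below it. Either event halves the gap between the two.
  \item One inequality (Lemma~\ref{lem:price}) bounds the number of
    augmentations, shows that an augmenting path exists, and bounds its length,
    and with it all numbers that occur. We need neither the augmenting-path
    theorem nor an algorithm for unweighted matroid intersection.
  \item We dualize $\M_2$, so that the goal is to partition $V$ into two bases.
    Both kinds of exchange then behave alike, and augmentation needs no case
    analysis.
\end{enumerate}
The first item is the main new point. It is related in spirit to radix
heaps~\cite{amot}, and it plays the role that dynamic closest-pair
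structures~\cite{eppstein} play in geometric shortest-path algorithms.
The inequality in the second item is that of Shigeno and Iwata
(see~\cite[Lemma A.1]{tu}). We keep using it after the auction ends, much as
similar bounds are used in~\cite{gt,en}. The passage from intersection to
partition goes back to Edmonds~\cite{edmonds}.

\section{Preliminaries}

\paragraph{Notation.}
We abbreviate $(B\setminus\{x\})\cup\{y\}$ as $B-x+y$, and $\sum_{x\in S}f(x)$
as $f(S)$.

\paragraph{Matroid.}
A basis $B$ is \emph{$f$-maximum} if it maximizes $f(B)$ among all bases.
The complements of the bases of $\M$ are the bases of the \emph{dual} matroid
$\M^*$. We use the following standard facts
(see~\cite[Chapters 39 and 40]{schrijver}).
\begin{description}
  \item[F1.] If $B$ is a basis and $y\notin B$, then $B+y$ contains a unique
    circuit $C(B,y)$. For $x\in B$, the set $B-x+y$ is a basis if and only if
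    $x\in C(B,y)$.
  \item[F2.] If $A$ and $B$ are bases and $x\in B\setminus A$, then there is a
    $y\in A\setminus B$ such that $B-x+y$ and $A-y+x$ are both bases.
  \item[F3.] A basis $B$ is $f$-maximum if and only if $f(x)\ge f(y)$ for all
    $x\in B$ and $y\notin B$ such that $B-x+y$ is a basis. The greedy algorithm
    finds an $f$-maximum basis by sorting and $n$ queries.
  \item[F4.] The $f$-maximum bases are the bases of a matroid. (If $A$ and $B$
    in F2 are $f$-maximum, so are the two new bases, as the total weight is
    unchanged.)
\end{description}

We first reduce to common bases by the usual padding and
truncation~\cite{tu,hk,en}. Greedily find a maximal common independent set $I$.
Every element is spanned by $I$ in one of the two matroids, so
$|I|\le r\le2|I|$. If $I=\emptyset$ or $W=0$, output $\emptyset$. Otherwise add
a set $Z$ of $2|I|$ \emph{dummy} elements of weight zero, free in both matroids,
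and truncate both matroids to rank $|Z|$. The new rank of a set $S$ is
$\min\{|Z|,\ \rank_i(S\setminus Z)+|S\cap Z|\}$.
The new common bases are exactly the old common independent sets filled up with
dummies, and $n$ and $r$ grow by constant factors.

From now on, $V$, $\M_1$, $\M_2$, $n$, and $r$ refer to the padded instance.
Both matroids have rank $r\ge2$, the set $Z$ is a common basis, and we seek a
common basis of maximum weight.

\paragraph{Weight-Splitting.}
Put $\N_1=\M_1$ and $\N_2=\M_2^*$. A \emph{partial solution} $(u,B)$ for
$c\colon V\to\mathbb{Q}$ consists of functions $u_1,u_2\colon V\to\mathbb{Z}$
and a $u_i$-maximum basis $B_i$ of $\N_i$ for each $i\in\{1,2\}$, such that
\begin{equation}\label{eq:split}
  |u_1(x)-u_2(x)-c(x)|\le1\qquad\text{for all }x\in V.
\end{equation}
An element is a \emph{source} if it lies in both $B_1$ and $B_2$, and a
\emph{sink} if it lies in neither. Since $|B_1|+|B_2|=n$, there are as many
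sinks as sources. If there are none, we call $(u,B)$ a \emph{solution}.
In that case $B_1=V\setminus B_2$ is a common basis of $\M_1$ and $\M_2$.

\paragraph{Matroid Algorithms.}
Apart from the greedy algorithm, we access the matroids only by the binary
search of~\cite{clssw,nguyen}, implemented with search trees as in~\cite{tu}.
For a basis $B$, call $x\in B$ and $y\notin B$ \emph{partners} if $B-x+y$ is a
basis.

\begin{lemma}\label{lem:find}
  Let $B$ be a basis of $\N_i$. We can keep $B$ and $V\setminus B$ as two sorted
  lists, with $O(\log n)$ time per insertion or deletion, so that the following
  takes $O(\log n\cdot\trank)$ time: given an element of one list, find its
  first partner in the other list or report that it has none.
\end{lemma}

\begin{proof}
  The basis $B$ of $\M_2^*$ and the basis $V\setminus B$ of $\M_2$ define the
  same partners, so it is enough to treat a basis $B$ of $\M_i$.
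  A set $Y\subseteq V\setminus B$ contains a partner of $x\in B$ if and only if
  $(B-x)\cup Y$ has rank $r$. By F1, a set $X\subseteq B$ contains a partner of
  $y\notin B$ if and only if $(B\setminus X)+y$ is independent. So binary search
  over prefixes finds the first partner with $O(\log n)$ queries.

  To form the queries, store each list in the leaves of a balanced tree, with
  the non-dummy leaves doubly linked. Each node records the first and last
  non-dummy leaf below it and the numbers of dummy and non-dummy leaves below
  it. The binary search descends the tree. At each level, the list for the
  oracle is formed by $O(1)$ pointer changes, which are then undone.
\end{proof}

\subsection{The Framework}

Each scale doubles the weights while keeping the error in~\eqref{eq:split}
fixed.

\begin{theorem}\label{thm:scale}
  From a solution for $c/2$, a solution for $c$ can be computed in
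  $O(n\sqrt{r\log r}\,\log n\cdot\trank)$ time.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:result}]
  The functions $u_1=u_2=0$ and the bases $Z$ and $V\setminus Z$ form a solution
  for $w/W$. After $J=\lceil\log_2(4rW)\rceil$ applications of
  Theorem~\ref{thm:scale}, we have a solution $(u,B)$ for $c=2^Jw/W$.
  Let $S$ be any common basis of $\M_1$ and $\M_2$. Then $u_1(S)\le u_1(B_1)$
  and $u_2(V\setminus S)\le u_2(V\setminus B_1)$, so
  \[
    c(S)\le u_1(S)-u_2(S)+r\le u_1(B_1)-u_2(B_1)+r\le c(B_1)+2r.
  \]
  Dividing by $2^J/W\ge4r$ gives $w(S)\le w(B_1)+\frac12$. As $w$ is integral,
  $B_1$ is optimal, and we output $B_1\setminus Z$.
\end{proof}

\section{The Algorithm}

This section proves Theorem~\ref{thm:scale}. Let $(u',B')$ be the given solution
for $c/2$. In a partial solution $(u,B)$ for $c$, the \emph{price} of $x$ is
\[
  p(x)=2u'_2(x)-u_2(x).
\]
We call $(u,B)$ \emph{proper} if all prices are non-negative and every sink has
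price zero.

\begin{lemma}\label{lem:price}
  In a proper partial solution, the prices of the sources sum to at most $6r$.
\end{lemma}

\begin{proof}
  Let $q=2u'_1-u_1$. Since $B'_i$ is $u'_i$-maximum and $B_i$ is $u_i$-maximum,
  we have $q(B_1)\le q(B'_1)$ and $p(B_2)\le p(B'_2)$. By~\eqref{eq:split}, the
  function
  \[
    q-p=2(u'_1-u'_2-c/2)-(u_1-u_2-c)
  \]
  has absolute value at most $3$ everywhere. As $|B_1|=|B'_1|=r$, it follows
  that $p(B_1)\le p(B'_1)+6r$. The sinks have price zero and $B'_1,B'_2$
  partition $V$, so
  \[
    p(V)+p(B_1\cap B_2)=p(B_1)+p(B_2)\le p(B'_1)+p(B'_2)+6r=p(V)+6r.\qedhere
  \]
\end{proof}

\subsection{Weight Adjustment}

The first phase is the auction of~\cite{fz,si}. It makes every source expensive,
so that few sources can remain.

\begin{lemma}\label{lem:auction}
  For any integer $k\ge1$, a proper partial solution with at most $6r/k$ sources
  can be found in $O(nk\log n\cdot\trank)$ time.
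\end{lemma}

\begin{proof}
  Start with $u_2=2u'_2$, $u_1=u_2+\lfloor c\rfloor$, and greedy bases $B_1$ and
  $B_2$. All prices are zero. While some source $x$ has $p(x)<k$, perform the
  following step.
  \begin{quote}
    Let $i=1$ if $u_1(x)-u_2(x)\ge c(x)$, and $i=2$ otherwise. Decrease $u_i(x)$
    by one. Find a partner $y$ of $x$ for $B_i$ with the largest $u_i(y)$. If it
    exists and $u_i(y)>u_i(x)$, replace $B_i$ by $B_i-x+y$.
  \end{quote}
  The choice of $i$ preserves~\eqref{eq:split}. No sink is created, since $x$
  stays in the other basis. Only the price of $x$ can change, and it can only
  rise.

  We check that the step ends with a $u_i$-maximum basis. Just after the
  decrease, $B_i$ is still best among the bases containing $x$. For a basis $A$
  without $x$, F2 gives a partner $z$ of $x$ such that $A-z+x$ is a basis. Thus
  $u_i(A-z+x)\le u_i(B_i)$, that is, $u_i(A)\le u_i(B_i-x+z)$. Hence the best of
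  $B_i$ and the bases $B_i-x+z$ is $u_i$-maximum, and the step selects it.

  By~\eqref{eq:split}, one of any three successive steps at $x$ has $i=2$ and
  raises $p(x)$. So there are at most $3nk$ steps. We keep a list of the
  eligible sources and sort the lists of Lemma~\ref{lem:find} by decreasing
  $u_i$, so that a step takes $O(\log n\cdot\trank)$ time. At the end every
  source has price $k$, and Lemma~\ref{lem:price} bounds their number.
\end{proof}

\subsection{Augmentation}

The second phase removes the remaining sources one at a time. Fix a proper
partial solution $(u,B)$ with at least one source.

\paragraph{Exchange Graph.}
The exchange graph is a directed multigraph on $V$. Whenever $x\in B_i$ and
$y\notin B_i$ are partners for $B_i$, it has an edge $e=(x,y)$ of \emph{color}
$i$ and length $\ell(e)=u_i(x)-u_i(y)$. Lengths are non-negative integers by F3.
Let $d(x)$ be the distance from the set of sources to $x$, possibly infinite.
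For an integer $T\ge0$, \emph{shifting by $T$} means subtracting
\[
  h(x)=\max\{0,\,T-d(x)\}
\]
from both $u_1(x)$ and $u_2(x)$, for every $x\in V$.

\begin{lemma}\label{lem:shift}
  If every sink has distance at least $T$, then shifting by $T$ gives a proper
  partial solution. Consequently, some sink has distance at most $6r$.
\end{lemma}

\begin{proof}
  An edge $e=(x,y)$ gets the new length $\ell(e)-h(x)+h(y)$, which is
  non-negative because $\ell(e)\ge0$ and $d(y)\le d(x)+\ell(e)$. By F3, both
  bases stay maximum. The difference $u_1-u_2$ does not change, and prices rise
  by $h$, which vanishes on sinks. This proves the first claim. The shift raises
  the price of each source by $T$, so Lemma~\ref{lem:price} shows that the
  hypothesis fails for $T=6r+1$.
\end{proof}

Call an edge $e=(x,y)$ \emph{tight} if $d(x)+\ell(e)=d(y)<\infty$.
An \emph{augmenting path} is a simple path $x_0,\dots,x_m$ of tight edges from a
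source to a sink of minimum distance, such that no tight edge leads from $x_a$
to $x_b$ with $b\ge a+2$.

\begin{lemma}\label{lem:augment}
  Given an augmenting path $x_0,\dots,x_m$, shift by $T=d(x_m)$. Then, for
  $j=1,\dots,m$ in turn, replace $x_{j-1}$ by $x_j$ in $B_i$, where $i$ is the
  color of the $j$-th edge of the path. The result is a proper partial solution
  with one source fewer.
\end{lemma}

\begin{proof}
  Let $\widehat{\N}_i$ be the matroid of the maximum bases of $\N_i$ under the
  shifted weights (F4). By Lemma~\ref{lem:shift}, $B_i$ is a basis of
  $\widehat{\N}_i$. We show that every exchange keeps it so.

  Let the $j$-th edge have color $i$, and let $C$ be the circuit $C(B_i,x_j)$ of
  $\widehat{\N}_i$, taken before any exchange. By F1, $C-x_j$ consists of the
  tails of the edges of color $i$ into $x_j$ whose new length is zero. Between
  vertices of the path, an edge has new length zero if and only if it is tight.
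  So $C$ contains $x_{j-1}$ and none of $x_0,\dots,x_{j-2}$. The first $j-1$
  exchanges therefore remove no element of $C$, and they do not insert $x_j$.
  Hence $C$ is still the circuit in $B_i+x_j$ at the $j$-th exchange, which
  yields a basis of $\widehat{\N}_i$ by F1.

  In the end, $x_0$ has left one basis, $x_m$ has entered one, and every other
  element lies in as many bases as before. Thus one source and one sink
  disappear, and none is created.
\end{proof}

\begin{lemma}\label{lem:search}
  In $O(n\log r\log n\cdot\trank)$ time we can find an augmenting path
  $x_0,\dots,x_m$, the value $T=d(x_m)$, and all vertices of distance less than
  $T$ together with their distances.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
  Run the auction of Lemma~\ref{lem:auction}, and remove the at most $6r/k$
  remaining sources by Lemmas~\ref{lem:search} and~\ref{lem:augment}. The total
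  time is $O((k+\frac rk\log r)\,n\log n\cdot\trank)$. Choose
  $k=\lceil\sqrt{r\log_2 r}\,\rceil$.
\end{proof}

It remains to give the search. Dijkstra's algorithm normally updates a tentative
distance whenever it improves. We look at it only when its gap to the current
radius has halved.

\begin{proof}[Proof of Lemma~\ref{lem:search}]
  We maintain a set $F$ of visited vertices, whose distances are known, and an
  integer radius $t$. For $y\notin F$, define the tentative distance
  \[
    \delta(y)=\min\bigl(\{6r+1\}\cup
      \{d(x)+\ell(e)\mid e=(x,y)\text{ is an edge and }x\in F\}\bigr).
  \]
  We do not maintain $\delta(y)$, but only a threshold $\tau(y)$.
  To \emph{refresh} $y$ is to compute $\delta(y)$ and set
  \[
    \tau(y)\gets\left\lceil\frac{t+\delta(y)}{2}\right\rceil.
  \]
  Put the sources into $F$ in any order, set $t=0$, and refresh all other
  vertices. Then repeat the following iteration.
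  \begin{enumerate}
    \item Choose $x\notin F$ with the smallest $\tau(x)$, set $t\gets\tau(x)$,
      and compute $\delta(x)$.
    \item If $\delta(x)>t$, refresh $x$.
    \item Otherwise \emph{visit} $x$: add it to $F$ with distance $t$, and stop
      if it is a sink. Then, while some edge $e=(x,y)$ with $y\notin F$ has
      $t+\ell(e)<\tau(y)$, refresh $y$.
  \end{enumerate}

  \emph{Correctness.} Between iterations we have
  \begin{equation}\label{eq:inv}
    t\le\tau(y)\le\delta(y)\qquad\text{for all }y\notin F.
  \end{equation}
  Indeed, a refresh establishes~\eqref{eq:inv} for $y$ whenever $t\le\delta(y)$,
  and Step~1 preserves~\eqref{eq:inv}. A visit can lower $\delta(y)$, but not
  below $t$, and Step~3 refreshes $y$ if $\delta(y)$ falls below $\tau(y)$.

  By~\eqref{eq:inv}, a vertex $x$ is visited only when
  $\delta(x)=t=\min_{y\notin F}\delta(y)$. This minimum is at most $6r$: by
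  Lemma~\ref{lem:shift} some path of length at most $6r$ leads from a source to
  a sink, and its first vertex outside $F$ has $\delta\le6r$. So the cap $6r+1$
  plays no role in the choice, and the visits form a run of Dijkstra's
  algorithm. The recorded distances are therefore correct, and at the stop
  $t=T$ and $F$ contains all vertices of distance less than $T$.

  When visiting $x$, take as its parent edge an edge attaining $\delta(x)$ whose
  tail entered $F$ earliest. The parent edges give a path $x_0,\dots,x_m$ of
  tight edges from a source to the sink found, and its vertices entered $F$ in
  this order. A tight edge $(x_a,x_b)$ with $b\ge a+2$ would have been preferred
  to the parent edge of $x_b$. So the path is augmenting.

  \emph{Number of refreshes.} While $y\notin F$, the interval $[t,\delta(y)]$
  only shrinks. Let $\mu$ be its midpoint at some refresh of $y$, so that
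  $\tau(y)=\lceil\mu\rceil$. If the next refresh of $y$ occurs in Step~2, then
  $t=\lceil\mu\rceil\ge\mu$. If it occurs in Step~3, then
  $\delta(y)\le\lceil\mu\rceil-1<\mu$. Either way, the length of the interval
  has at least halved. This length is an integer, initially at most $6r+1$.
  After a refresh at length zero, we have $t=\tau(y)=\delta(y)$ for as long as
  $y\notin F$, and neither step refreshes $y$ again. Hence each vertex is
  refreshed $O(\log r)$ times.

  \emph{Running time.} For each color $i$, use Lemma~\ref{lem:find} with the
  following orders.
  \begin{itemize}
    \item Sort $B_i\cap F$ by increasing $d(x)+u_i(x)$, breaking ties by time of
      entry into $F$, and put the rest of $B_i$ last. The first partner of
      $y\notin B_i$ then gives the best edge of color $i$ from $F$ to $y$, if
      there is one. So two searches yield $\delta(y)$ and the parent edge.
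    \item Sort $V\setminus(B_i\cup F)$ by decreasing $\tau(y)+u_i(y)$, and put
      the rest of $V\setminus B_i$ last. For an edge of color $i$, the test in
      Step~3 reads $t+u_i(x)<\tau(y)+u_i(y)$. If any unvisited partner of
      $x\in B_i$ passes it, the first partner does. So two searches find the
      next vertex to refresh or end the while loop.
  \end{itemize}
  The thresholds are kept in a heap. Every iteration refreshes or visits a
  vertex, and each refresh or visit accounts for $O(1)$ searches and $O(1)$
  updates of the lists and the heap. There are $O(n\log r)$ refreshes and at
  most $n$ visits, which gives the stated time.
\end{proof}

\subsection{Bounding the Numbers}

Within one scale, a price rises by at most $k$ in the auction and by at most
$6r$ in each of at most $r$ augmentations. Thus $u_2=2u'_2-p$ with $p=O(r^2)$.
Over the $J$ scales, all values of $u_2$, and by~\eqref{eq:split} those of
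$u_1$, have absolute value $O(2^Jr^2)=O(r^3W)$. The values of $c$ are multiples
of $1/W$ of absolute value $O(rW)$. So every number has $O(\log(nW))$ bits.

\section{Concluding Remarks}

For polynomially bounded weights, Theorem~\ref{thm:result} matches the
$\tO(n\sqrt r)$ bound of~\cite{clssw} for the unweighted problem up to
logarithmic factors. Only one kind of query in the algorithm is not an
independence test, namely whether $(B-x)\cup Y$ has full rank in
Lemma~\ref{lem:find}. Both phases rely on it, so the argument does not give a
subquadratic bound under independence oracles. Bisection also relies on scaling
to keep distances small, and we do not know how to remove the dependence on $W$.

\end{document}
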